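\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}

\begin{document}
\title[Salem numbers and pseudo-automorphisms]
{A short proof of the Oguiso--Truong theorem on Salem dynamical degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a pseudo-automorphism of a compact K\"ahler manifold, and suppose that $\lambda_1(f)$ is a Salem number. Oguiso and Truong showed that $\lambda_1(f)=\lambda_2(f)$ in dimension $3$, and that $\lambda_1(f)=\lambda_3(f)$ or $\lambda_1(f)^2=\lambda_2(f)$ in dimension $4$. We deduce this from one orthogonal decomposition on the graph of $f^n$, without the spectral gap theorem on which their proof depends. We also give short proofs of their results on fibrations and Picard numbers of complex $3$-tori.
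\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold. A bimeromorphic selfmap $f$ of $X$ is a \emph{pseudo-automorphism} if neither $f$ nor $f^{-1}$ contracts a divisor. Equivalently, $f$ is an isomorphism between the complements of two analytic subsets of codimension at least $2$. A \emph{Salem number} is a real algebraic integer $\lambda>1$ whose Galois conjugates are $\lambda$, $1/\lambda$, and possibly some numbers of modulus $1$. Such numbers arise as first dynamical degrees of surface automorphisms, which suggests the following question in higher dimension.

\medskip
Question: What can be said about $f$ when $\lambda_1(f)$ is a Salem number?
\medskip

Our main purpose is to give a short proof of the following answer, due to Oguiso and Truong \cite[Theorem 1]{OT}.

\begin{theorem}\label{Main}
Let $f$ be a pseudo-automorphism of a compact K\"ahler manifold $X$ such that $\lambda_1(f)$ is a Salem number.

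1) If $\dim X=4$, then $\lambda_1(f)=\lambda_3(f)$ or $\lambda_1(f)^2=\lambda_2(f)$.

2) If $\dim X=3$, then $\lambda_1(f)=\lambda_2(f)$.
\end{theorem}

The proof in \cite{OT} is a reduction to Truong's spectral gap theorem \cite[Theorem 1]{Tr}. That theorem rests on the pseudo-effectivity of $h^*u\cdot h^*\bar u-h^*(u\cdot\bar u)$ for a dominant meromorphic map $h$ and a $(1,1)$-class $u$. To prove it, Truong eliminates the indeterminacies of $h$ by a tower of smooth blowups, establishes pull-push formulas for one blowup using regularization and the support theorem for currents, and argues by induction on the tower.

We replace all of this by Lemma \ref{Key}, which is Pythagoras' theorem for the Hodge--Riemann form on any K\"ahler resolution of the graph. The lemma also applies to classes of type $(2,0)$. This is useful because Galois conjugation provides an eigenvector for $1/\lambda_1(f)$ only in $H^2(X,\C)$, whereas the argument of \cite{OT} starts from one in $H^{1,1}(X)$ (see Remark \ref{Example}).

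The other main results of \cite{OT} concern tori. A \emph{non-trivial equivariant holomorphic fibration} of $f\in{\rm Aut}(X)$ is a holomorphic surjection $\pi:X\to Y$ onto a K\"ahler space with $0<\dim Y<\dim X$, such that $\pi\circ f=g\circ\pi$ for some $g\in{\rm Aut}(Y)$.

\begin{theorem}\label{Tori}
An automorphism $f$ of a complex $3$-torus with $\lambda_1(f)>1$ has a non-trivial equivariant holomorphic fibration if and only if $\lambda_1(f)$ is a Salem number. It then has one over a $1$-torus and one over a $2$-torus, and the automorphism induced on the $2$-torus has first dynamical degree $\lambda_1(f)$.
\end{theorem}

\begin{theorem}\label{Picard}
Let $f$ be an automorphism of a complex $3$-torus $X$ with $\lambda_1(f)=\lambda_2(f)>1$ and with no non-trivial equivariant holomorphic fibration. The Picard number $\rho(X)$ is $9$ if $X$ is projective, and is $0$ or $3$ otherwise. All three values occur.
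\end{theorem}

In \cite{OT}, Theorem \ref{Picard} is proved through the classification of the transitive subgroups of $S_6$ and some machine computations. Here we count the edges of a regular bipartite graph on six vertices.

\medskip
{\bf Remarks.}

1) The idea of confronting two eigenvectors with the Hodge index theorem is taken from \cite{Tr} and \cite{OT}. For automorphisms of threefolds, including classes of type $(2,0)$, see Lo Bianco \cite{LB}. The $(1,1)$ case of Lemma \ref{Key} also follows from Truong's pseudo-effectivity result. Our point is that this numerical inequality suffices and has a direct proof.

2) Splitting a class orthogonally into a pulled-back part and an exceptional part is a familiar device. It underlies the work of Boucksom--Favre--Jonsson \cite{BFJ} and Dang--Favre \cite{DF}. Hu \cite{Hu} applies the Hodge index theorem to nef classes on resolved graphs in his study of degree growth.

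3) Fibrations of $3$-tori were treated independently by Bedford--Cantat--Kim \cite{BCK}. As in that paper and in \cite{OT}, our proof of Theorem \ref{Tori} examines Galois conjugates of eigenvalues. The description of divisor classes by Galois orbits is used in \cite{OT}, and goes back to Pohlmann \cite{Po} for abelian varieties of CM type. The examples in Section \ref{SectionPicard} are those of \cite{OT}.

\section{Proof of Theorem \ref{Main}}

We first recall the standard facts that we need. We then prove the inequality for pseudo-automorphisms and deduce the theorem. Throughout, $k=\dim X\geq2$ and $\omega$ is a K\"ahler class on $X$.

\subsection{Dynamical degrees and the Hodge--Riemann relations}

Let $h$ be a bimeromorphic selfmap of $X$. Resolving the singularities of its graph gives a compact K\"ahler manifold $\Gamma$ and bimeromorphic holomorphic maps $p,q:\Gamma\to X$ with $h=q\circ p^{-1}$. The pullback on cohomology is $h^*=p_*q^*$. It is defined over $\Q$ and preserves Hodge types. Its adjoint for the Poincar\'e pairing is $(h^{-1})^*=q_*p^*$. The dynamical degrees (see \cite{DS}) are
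\[
\lambda_j(h)=\lim_{n\to\infty}\big\|(h^n)^*|_{H^{j,j}(X)}\big\|^{1/n}.
\]
By adjointness, $\lambda_1(h^{-1})=\lambda_{k-1}(h)$. By log-concavity, $\lambda_2(h)\leq\lambda_1(h)^2$ (see e.g.\ \cite[Section 1]{LB}).

For a real $(1,1)$-class $\eta$ on a compact K\"ahler manifold of dimension $k$, and complex classes $x,y$ of degree $2$, put
\[
Q_\eta(x,y)=x\cdot\bar y\cdot\eta^{k-2},\qquad Q_\eta(x)=Q_\eta(x,x).
\]
Call $x$ \emph{$\eta$-primitive} if $x\cdot\eta^{k-1}=0$. Every class of type $(2,0)$ is $\eta$-primitive. The classical Hodge--Riemann relations \cite[Chapter 0, Section 7]{GH} state:

\medskip
(HR) If $\eta$ is K\"ahler, then $Q_\eta$ is negative definite on $\eta$-primitive $(1,1)$-classes and positive definite on $(2,0)$-classes.
\medskip

If $\eta$ is a limit of K\"ahler classes $\eta_t$ and $\eta^k>0$, then (HR) holds with ``semidefinite'' in place of ``definite''. Indeed, an $\eta$-primitive class $x$ of either type is the limit of the $\eta_t$-primitive classes $x-(x\cdot\eta_t^{k-1}/\eta_t^k)\,\eta_t$, which have the same type.

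\subsection{Pseudo-automorphisms}

The first lemma is well known.

\begin{lemma}\label{Functorial}
If $f$ is a pseudo-automorphism, then $(f^n)^*=(f^*)^n$ on $H^2(X,\C)$ for all $n\in\Z$. Moreover, $\lambda_1(f)$ is an eigenvalue of maximal modulus of $f^*$ on $H^{1,1}(X)$.
\end{lemma}

\begin{proof}
Let $g,h$ be pseudo-automorphisms and $a\in H^2(X,\C)$. Outside an analytic set $Z$ of codimension at least $2$, both $(g\circ h)^*a$ and $h^*g^*a$ restrict to the ordinary pullback of $a$ by the holomorphic map $g\circ h$. Restriction to $X\setminus Z$ is injective on $H^2$, since $H^2(X,X\setminus Z)\simeq H_{2k-2}(Z)=0$. So the two classes are equal, and the first assertion follows.

Hence $\lambda_1(f)$ is the spectral radius of $f^*$ on $H^{1,1}(X,\R)$. This map preserves the pseudo-effective cone, which is closed and convex, has non-empty interior, and contains no line. By the Perron--Frobenius theorem for such cones \cite{Bi}, the spectral radius is an eigenvalue.
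\end{proof}

An automorphism preserves intersection numbers. For a pseudo-automorphism we have the following substitute.

\begin{lemma}\label{Key}
Let $h$ be a pseudo-automorphism of $X$, and let $b\neq0$ be an $\omega$-primitive class of type $(1,1)$ or $(2,0)$. Then
\[
\big|\,h^*b\cdot\overline{h^*b}\cdot h^*(\omega^{k-2})\,\big|\ \geq\ \big|\,b\cdot\bar b\cdot\omega^{k-2}\,\big|\ >\ 0 .
\]
\end{lemma}

\begin{proof}
On $\Gamma$, the class $\eta=q^*\omega$ is a limit of K\"ahler classes and $\eta^k=\omega^k>0$. Write
\[
p^*h^*b=q^*b+e .
\]
By Lemma \ref{Functorial}, $q_*e=(h^{-1})^*h^*b-b=0$. By the projection formula, $q^*b$ and $e$ are therefore both $\eta$-primitive, and $Q_\eta(e,q^*b)=0$. Hence
\[
h^*b\cdot\overline{h^*b}\cdot h^*(\omega^{k-2})=Q_\eta(p^*h^*b)=Q_\eta(q^*b)+Q_\eta(e)=Q_\omega(b)+Q_\eta(e).
\]
The classes $b$ and $e$ have the same type. So by (HR), $Q_\omega(b)\neq0$, and $Q_\eta(e)$ is zero or has the sign of $Q_\omega(b)$.
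\end{proof}

\subsection{Proof of Theorem \ref{Main}}

We prove a statement valid in every dimension.

\begin{proposition}\label{Stronger}
Let $f$ be a pseudo-automorphism of $X$ such that $\lambda=\lambda_1(f)$ is Galois conjugate to $1/\lambda$. If $\lambda^2>\lambda_{k-2}(f)$, then $\lambda_{k-1}(f)=\lambda$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Key} to $h=f^n$ and let $n\to\infty$. Since $\lambda^{-2n}(f^n)^*(\omega^{k-2})\to0$, we obtain:

\medskip
$(*)$ No non-zero $\omega$-primitive class $b$ of type $(1,1)$ or $(2,0)$ satisfies $\|(f^*)^nb\|=O(\lambda^{-n})$.
\medskip

The characteristic polynomial of $f^*$ on $H^2(X,\Q)$ vanishes at $\lambda$, hence at $1/\lambda$. Since $f^*$ respects Hodge types and complex conjugation, it has an eigenvector $u$ for $1/\lambda$ of type $(1,1)$ or $(2,0)$. By $(*)$, the type is $(1,1)$.

Put $\mu=\lambda_1(f^{-1})=\lambda_{k-1}(f)$. Lemma \ref{Functorial}, applied to $f^{-1}$, shows that $\mu\geq\lambda$ and that $f^*$ has an eigenvector $v\in H^{1,1}(X)$ for $1/\mu$. If $\mu>\lambda$, then $u$ and $v$ span a plane. Primitivity is a single linear condition, so this plane contains a non-zero $\omega$-primitive class. This contradicts $(*)$.
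\end{proof}

Now let $\lambda=\lambda_1(f)$ be a Salem number. If $k=3$, then $\lambda^2>\lambda=\lambda_{k-2}(f)$, so $\lambda_2(f)=\lambda$. If $k=4$ and $\lambda^2\neq\lambda_2(f)$, then $\lambda^2>\lambda_2(f)$ by log-concavity, so $\lambda_3(f)=\lambda$. This proves Theorem \ref{Main}. \qed

\begin{remark}\label{Example}
For a Salem number $\lambda_1(f)$, the eigenvalue $1/\lambda_1(f)$ can be absent from $H^{1,1}(X)$. The ring $A=\Z[y,z]/(y^4-2,\ z^2-yz+1)$ has eight homomorphisms to $\C$, none of them real. Choose one with $y=2^{1/4}$, one with $y=-2^{1/4}$, and both with $y=2^{1/4}i$. These embed $A$ as a lattice in $\C^4$. Multiplication by the unit $(1+y^2)z$ is an automorphism $f$ of $X=\C^4/A$, with eigenvalues
\[
\varepsilon\zeta_1,\qquad \varepsilon\zeta_2,\qquad -ir/\varepsilon,\qquad i/(r\varepsilon)
\]
on $H^{1,0}(X)$. Here $\varepsilon=1+\sqrt2$, $|\zeta_1|=|\zeta_2|=1$, and $r\in(1,\varepsilon)$ solves $r-1/r=2^{1/4}$. Thus $\lambda_1(f)=\varepsilon^2$ is a quadratic Salem number, and $\varepsilon^{-2}$ is an eigenvalue on $H^{2,0}(X)$ but not on $H^{1,1}(X)$. Since $\lambda_2(f)=\varepsilon^4$ and $\lambda_3(f)=r^2\varepsilon^2$, the example also shows that the second alternative in Theorem \ref{Main} 1) is needed.
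\end{remark}

\section{Fibrations on complex $3$-tori}

\subsection{Notation}

From now on $X=\C^3/L$, and $f$ is an automorphism of $X$ with $\lambda=\lambda_1(f)>1$. Let $F$ be its linear part, with eigenvalues $\alpha,\beta,\gamma$ ordered so that $|\alpha|\geq|\beta|\geq|\gamma|$. The characteristic polynomial $\Phi\in\Z[t]$ of $F$ on $L$ has the roots $\alpha,\beta,\gamma,\bar\alpha,\bar\beta,\bar\gamma$, counted with multiplicity. Since $F(L)=L$ and $H^*(X)=\bigwedge H^1(X)$, we have
\[
|\alpha\beta\gamma|=1,\qquad \lambda_1(f)=|\alpha|^2,\qquad \lambda_2(f)=|\alpha\beta|^2 .
\]
In particular $|\alpha|>1>|\gamma|$, and $\lambda_1(f)=\lambda_2(f)$ exactly when $|\beta|=1$.

\begin{lemma}\label{Sextic}
If $|\beta|=1$ and $\beta$ is not a root of unity, then $\Phi$ is irreducible, and its six distinct roots are $\alpha^{\pm1},\bar\alpha^{\pm1},\beta^{\pm1}$.
\end{lemma}

\begin{proof}
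As $\beta\neq\bar\beta$, the root $\beta$ of $\Phi$ is simple, and so are its Galois conjugates. By Kronecker's theorem, one of these has modulus greater than $1$. So $\alpha$ and $\bar\alpha$ are conjugates of $\beta$, and being simple roots, they are distinct. Since $1/\beta=\bar\beta$ is conjugate to $\beta$, the set of conjugates is stable under inversion. It therefore contains the six distinct numbers listed.
\end{proof}

\subsection{Proof of Theorem \ref{Tori}}

We show that the following are equivalent:

(i) $\lambda$ is a Salem number;

(ii) $\beta$ is a root of unity;

(iii) $f$ has a non-trivial equivariant holomorphic fibration.

\medskip
(i) $\Rightarrow$ (ii). By Theorem \ref{Main}, $|\beta|=1$. If (ii) fails, Lemma \ref{Sextic} gives a Galois automorphism $\sigma$ with $\sigma(\alpha^{\pm1})=\beta^{\pm1}$. Then $\sigma(\bar\alpha)$ is one of the other four roots, so $\sigma(\lambda)=\beta\,\sigma(\bar\alpha)$ has modulus $\lambda^{\pm1/2}$. This contradicts (i).

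\medskip
(ii) $\Rightarrow$ (iii). If $\beta^N=1$ with $N\geq1$, then $F^N-1$ has rank $2$ on $\C^3$. As an endomorphism of $X$, its image is a $2$-torus $S$, and the identity component of its kernel is a $1$-torus $E$. Both are $F$-invariant, so $X\to X/S$ and $X\to X/E$ are equivariant fibrations. The eigenvalues on $X/E$ are $\alpha$ and $\gamma$, so the first dynamical degree there is $\lambda$. This also gives the last assertion of the theorem.

\medskip
(iii) $\Rightarrow$ (i). We first find an invariant subtorus by the usual rigidity argument. Let $Z$ be an irreducible component of a fiber of $\pi$, so that $\dim Z>0$. The set of $t\in X$ such that $\pi$ is constant on $Z+t$ is closed and contains $0$. It is also open, since nearby translates are compact connected analytic sets mapped into a chart of $Y$. So it is all of $X$. It follows that the closed analytic subgroup
\[
\{s\in X:\ \pi(x+s)=\pi(x)\text{ for all }x\in X\}
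\]
contains $Z-Z$. This subgroup is proper and $F$-invariant, so its identity component $T$ is an $F$-invariant subtorus of dimension $1$ or $2$.

One of $T$ and $X/T$ is a $1$-torus. The eigenvalue of $F$ on it has modulus $1$, and so is $\beta$. The other is a $2$-torus with eigenvalues $\alpha,\gamma$, where $|\alpha\gamma|=1$. The eigenvalues on its second integral cohomology are $\lambda$, $1/\lambda$, and four numbers of modulus $1$. So $\lambda$ is an algebraic unit whose conjugates lie in this list. Their product is $\pm1$, so $1/\lambda$ is among them. \qed

\section{Picard numbers and examples}\label{SectionPicard}

In this section we prove Theorem \ref{Picard}. By the previous section, its hypotheses say exactly that $|\alpha|>|\beta|=1$ and that $\beta$ is not a root of unity. In particular Lemma \ref{Sextic} applies.

\subsection{A graph on the roots}

Let $K\subset\C$ be the splitting field of $\Phi$, and $G$ its Galois group. Put $P=\{\alpha,\beta,\gamma\}$, so that the set of roots is $P\sqcup\bar P$. Call a pair of roots \emph{mixed} if it has one element in $P$ and one in $\bar P$. Let $\Delta$ be the graph on the six roots whose edges are the pairs whose whole $G$-orbit consists of mixed pairs. It is bipartite, and $G$ acts on it transitively on the vertices. So all vertices have the same degree $d\leq3$.

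\begin{lemma}\label{Graph}
1) $\rho(X)=3d$.

2) If $G$ preserves the partition $\{P,\bar P\}$, then $d=3$. Otherwise $d\leq1$.

3) $X$ is projective if and only if $d=3$.
\end{lemma}

\begin{proof}
1) For each root $z$, choose an eigenvector $e_z\in H^1(X,K)$ of $f^*$ for $z$. The products $e_z\wedge e_w$, one for each pair of roots, form a basis of $H^2(X,K)$. Those belonging to mixed pairs span $W=H^{1,1}(X)\cap H^2(X,K)$. An element $\sigma\in G$, acting on coefficients, maps the line $Ke_z\wedge e_w$ onto $Ke_{\sigma z}\wedge e_{\sigma w}$.

By Galois descent, a $G$-stable $K$-subspace is spanned by rational classes. So the Lefschetz theorem on $(1,1)$-classes gives ${\rm NS}(X)\otimes K=\bigcap_{\sigma\in G}\sigma W$. This space is spanned by the basis vectors belonging to the $3d$ edges of $\Delta$.

2) If $G$ preserves the partition, every mixed pair is an edge. If $d\geq2$, any two vertices of $P$ have a common neighbor, so $\Delta$ is connected. A connected bipartite graph has only one bipartition, so $G$ preserves $\{P,\bar P\}$.

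3) If $d=3$, then $\rho(X)=9=h^{1,1}(X)$. The K\"ahler cone then contains a rational class, and $X$ is projective by Kodaira's theorem. Conversely, an ample class is given by a positive definite Hermitian form, so its coefficient on each $e_z\wedge e_{\bar z}$ is non-zero. Thus $\{\alpha,\bar\alpha\}$ and $\{\beta,\bar\beta\}=\{\beta,1/\beta\}$ are edges. The orbit of the second contains $\{\alpha,1/\alpha\}$. So $d\geq2$, and $d=3$ by 2).
\end{proof}

This proves the first assertion of Theorem \ref{Picard}. For the examples, take an algebraic unit of degree $6$ with minimal polynomial $\Phi$, and suppose that the roots of $\Phi$ are $P\sqcup\bar P$, where $P=\{\alpha,\beta,\gamma\}$ and $|\alpha|>|\beta|=1$. Evaluation at $P$ embeds $\Z[t]/(\Phi)$ as a lattice $L$ in $\C^3$. Multiplication by $t$ is an automorphism of $\C^3/L$ with eigenvalues $\alpha,\beta,\gamma$. It satisfies the hypotheses of Theorem \ref{Picard}, because $\beta$ is conjugate to $\alpha$ and so is not a root of unity.

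\subsection{A projective example}

The polynomial $t^3-t-1$ has Galois group $S_3$. It has a real root $\theta_1>1$, and two non-real roots $\theta_2$ and $\theta_3=\bar\theta_2$ of modulus less than $1$. The quotients $\theta_i/\theta_j$ with $i\neq j$ form one Galois orbit of six distinct non-real units. Take
\[
P=\{\theta_1/\theta_2,\ \theta_2/\theta_3,\ \theta_3/\theta_1\}.
\]
Even permutations preserve $P$, and odd ones exchange $P$ and $\bar P$. By Lemma \ref{Graph}, $X$ is projective and $\rho(X)=9$.

\subsection{Non-projective examples}

1) With the same six numbers, take instead
\[
P=\{\theta_1/\theta_2,\ \theta_3/\theta_2,\ \theta_3/\theta_1\}.
\]
The three pairs $\{z,1/z\}$ are mixed and form one orbit, so $d\geq1$. The cycle $(123)$ sends $\theta_1/\theta_2$ into $\bar P$ and $\theta_3/\theta_1$ into $P$, so it does not preserve the partition. Hence $d=1$ and $\rho(X)=3$.

\medskip
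2) The irreducible cubic $m(t)=t^3+t^2-1$ has discriminant $-23$, a real root $x\in(0,1)$, and non-real roots $y,\bar y$. Put $\Phi(t)=t^3m(t+1/t)$. A solution of $\beta+1/\beta=x$ is non-real and has modulus $1$. It has degree $2$ over $\Q(x)$, so $\Phi$ is irreducible. The equation $\alpha+1/\alpha=y$ has a non-real solution with $|\alpha|>1$. Take $P=\{\alpha,\beta,1/\alpha\}$.

The mixed pair $\{\beta,1/\beta\}$ is not an edge, since its conjugate $\{\alpha,1/\alpha\}$ is not mixed. So $d\leq1$. Suppose that $d=1$. The only neighbor of $\beta$ is $\bar\alpha$ or $1/\bar\alpha$. It is fixed by the stabilizer of $\beta$ in $G$, so it lies in $\Q(\beta)$. Then $\Q(\beta)$ contains $x$ and $\bar y$, hence all roots of $m$, hence $\sqrt{-23}$. As $\Q(\beta)=\Q(x,\sqrt{x^2-4})$ and $\Q(x)$ is real, $-23(x^2-4)$ must be a square in $\Q(x)$. But its norm is
\[
(-23)^3\,m(2)\,m(-2)=23^3\cdot55,
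\]
which is not a square in $\Q$. Hence $d=0$ and $\rho(X)=0$. This completes the proof of Theorem \ref{Picard}. \qed

\begin{thebibliography}{99}

\bibitem{BCK} E. Bedford, S. Cantat and K. Kim, \emph{Pseudo-automorphisms with no invariant foliation}, J. Mod. Dyn. 8 (2014), 221--250. arXiv:1309.3695.

\bibitem{Bi} G. Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly 74 (1967), 274--276.

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. 141 (2008), 519--538.

\bibitem{DF} N.-B. Dang and C. Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. (2) 194 (2021), 299--359.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Regularization of currents and entropy}, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 959--971.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.

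\bibitem{Hu} F. Hu, \emph{Degree growth of rational and meromorphic self-maps}, preprint (2026). arXiv:2610.18094.

\bibitem{LB} F. Lo Bianco, \emph{On the cohomological action of automorphisms of compact K\"ahler threefolds}, Bull. Soc. Math. France 147 (2019), 469--514.

\bibitem{OT} K. Oguiso and T. T. Truong, \emph{Salem numbers in dynamics on K\"ahler threefolds and complex tori}, Math. Z. 278 (2014), 93--117. arXiv:1309.4851.

\bibitem{Po} H. Pohlmann, \emph{Algebraic cycles on abelian varieties of complex multiplication type}, Ann. of Math. (2) 88 (1968), 161--180.

\bibitem{Tr} T. T. Truong, \emph{The simplicity of the first spectral radius of a meromorphic map}, Michigan Math. J. 63 (2014), 623--633. arXiv:1212.1091.

\end{thebibliography}

\end{document}
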